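\documentclass{amsproc}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\Alg}[1]{#1\textnormal{-Alg}}
\newcommand{\Enr}[1]{#1\textnormal{-Cat}}
\DeclareMathOperator{\ob}{ob}

\begin{document}

\title{Algebras of arbitrary higher operads as enriched categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Batanin and Weber identified normalised $n$-operads with certain lax monoidal structures, and their algebras with enriched categories. We remove the normalisation hypothesis. An $n$-operad whose monoid of $0$-dimensional operations is $H$ is the same thing as an $H$-graded multitensor, and its algebras are the categories enriched in a normal lax double category whose objects are the connected $H$-sets. We then decide, in terms of $H$, when a lax monoidal category suffices, allowing arbitrary bases and arbitrary equivalences of categories. It suffices for every operad over $H$ if and only if $H$ is trivial. It suffices for some operad over $H$ if and only if $H$ has a left zero or belongs to an explicit family modelled on the monoid whose actions are reflexive graphs. In particular it does not suffice for the operads acting on the homs of weak $n$-categories with weak units, $n\geq2$.
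\end{abstract}

\maketitle

\section{Introduction}

An $n$-operad in the sense of Batanin \cite{Bat} prescribes the compositions of a higher categorical structure in all dimensions simultaneously, whereas enrichment adds one dimension at a time. Batanin and Weber \cite{BW} showed how to pass between these descriptions for \emph{normalised} operads, those whose only operation on $0$-cells is the identity. Write $\T_n$ for the strict $n$-category monad on $n$-globular sets. Throughout, $1\leq n\leq\omega$ and $\omega-1=\omega$. The main theorem of \cite{BW} says that normalised $n$-operads are equivalent to $\T_{n-1}$-multitensors, which are certain lax monoidal structures on $(n-1)$-globular sets, and that algebras correspond to enriched categories. A further identification of these multitensors with $M\T_{n-1}$-operads involves no normalisation hypothesis, and we leave it as it is.

Weber \cite[Theorem 6.1.1]{Web} extended the correspondence to cartesian multitensors on lextensive categories. Batanin, Cisinski and Weber \cite{BCW} lifted the multitensor of a normalised operad $A$ to the algebras of the operad $hA$ which acts on the homs. They deduced that weak $n$-categories with strict units arise by iterated enrichment. These results all retain normalisation. This is a real restriction, because $hA$ need not be normalised when $A$ is. With weak units, composing a $1$-cell with an identity is a non-trivial operation on the $0$-cells of a hom.

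Here we treat all operads. The $0$-dimensional operations of an $n$-operad form a monoid $H$, and we say that the operad is \emph{over} $H$. Theorem~\ref{thm:graded} identifies arbitrary operads with multitensors graded by a monoid, in the generality of \cite{Web}. Theorem~\ref{thm:double} shows that the algebras of any $n$-operad are the categories enriched in a lax double category of matrices of $(n-1)$-globular sets, and lifts this base to a normal one. For trivial $H$ these are the results quoted above.

One would like more, namely that the algebras of every operad are the categories enriched in some lax \emph{monoidal} category. Call an operad \emph{enrichable} if this holds up to an equivalence of categories, with no condition on the base or on the equivalence. The objects of the enriched category then need not be the $0$-cells of the algebra, and some non-normalised operads turn out to be enrichable. Theorem~\ref{thm:main} gives the exact answer in terms of $H$. All $n$-operads over $H$ are enrichable if and only if $H$ is trivial. Some $n$-operad over $H$ is enrichable if and only if $H$ is \emph{directed} in the sense of Definition~\ref{def:directed}. Thus normalisation is the only hypothesis on $H$ which guarantees the conclusion of \cite{BW}, and when $H$ is a group or a free monoid it is also necessary. Over a non-trivial directed monoid both behaviours occur, and we do not give a criterion for the individual operads in that case.

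Section~\ref{sec:graded} defines graded multitensors, and Section~\ref{sec:operads} compares them with operads. Section~\ref{sec:double} constructs the lax double categories. These two comparisons adapt ideas from \cite{BW,Web,BCW}: the decomposition of free algebras along paths, and the extraction of a tensor product from the free algebra on a string of homs. Enrichment over double categories follows Leinster \cite{LeiEnr}; see also \cite{FL}. Section~\ref{sec:obstr} finds the obstructions to enrichability, and Section~\ref{sec:directed} shows that there are no others at the level of monoids. In Section~\ref{sec:weak} we prove that the operads acting on the iterated homs of weak $n$-categories are not enrichable.

\section{Graded multitensors}\label{sec:graded}

In this section we attach to each tensor product two elements of a monoid, which record how the operation moves its two endpoints. Write $[m]=\{0,\dots,m\}$. A \emph{path} of length $m$ in a set is a sequence $x_0,\dots,x_m$ of its elements. A \emph{subdivision} of $m$ is a sequence $0=m_0\leq\dots\leq m_k=m$.

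\begin{definition}\label{def:graded}
Let $H$ be a monoid. An \emph{$H$-graded multitensor} on a category $\V$ consists of functors $E^{a,b}_k:\V^k\to\V$ for $a,b\in H$ and $k\geq0$, natural maps $u:Z\to E^{1,1}_1Z$, and natural maps
\[
\sigma:E^{a,b}_k\Big(E^{c_{i-1},c_i}_{m_i-m_{i-1}}(Z_{m_{i-1}+1},\dots,Z_{m_i})\Big)_{1\leq i\leq k}\longrightarrow E^{ac_0,\,bc_k}_m(Z_1,\dots,Z_m)
\]
for every subdivision and all $a,b,c_0,\dots,c_k\in H$. We require $\sigma\circ u$ and $\sigma\circ E^{a,b}_k(u,\dots,u)$ to be identities, and the two ways of reducing a three-layer expression to one layer to agree.
\end{definition}

If the innermost of three layers is labelled by $d_0,\dots,d_m$, both reductions land in $E^{ac_0d_0,\,bc_kd_m}$. The case $k=0$ is included, and provides maps $E^{a,b}_0\to E^{ac,bc}_0$. A \emph{morphism} $(H,E)\to(H',E')$ is a homomorphism $\phi:H\to H'$ together with natural maps $E^{a,b}_k\to {E'}^{\phi a,\phi b}_k$ commuting with $u$ and $\sigma$. For trivial $H$ we drop the superscripts and have a \emph{multitensor}, or \emph{lax monoidal category}, as in \cite{BW}.

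\begin{definition}\label{def:cat}
An \emph{$E$-category} $X$ consists of a left $H$-set $X_0$, objects $X(x,y)$ of $\V$ for $x,y\in X_0$, and maps
\[
\kappa^{a,b}_{x_0,\dots,x_k}:E^{a,b}_k\big(X(x_{i-1},x_i)\big)_i\longrightarrow X(ax_0,bx_k)
\]
such that $\kappa^{1,1}_{x,y}\circ u=1$ and, for all paths, subdivisions and labels,
\[
\kappa^{a,b}_{c_0x_{m_0},\dots,c_kx_{m_k}}\circ E^{a,b}_k\big(\kappa^{c_{i-1},c_i}_{x_{m_{i-1}},\dots,x_{m_i}}\big)_i=\kappa^{ac_0,\,bc_k}_{x_0,\dots,x_m}\circ\sigma .
\]
An \emph{$E$-functor} is an equivariant map of objects together with maps of homs commuting with $\kappa$. The resulting category is $\Enr E$.
\end{definition}

A graded multitensor is \emph{distributive} if each $E^{a,b}_k$ preserves coproducts in each variable. For a monad $T$ on a category with finite products, $T^\times$ denotes the multitensor $T^\times_k(Z_1,\dots,Z_k)=\prod_iTZ_i$ of \cite{BW}.

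\section{Operads as graded multitensors}\label{sec:operads}

Let $\V$ have finite limits, and small coproducts which are disjoint and stable under pullback. Let $P$ be a distributive multitensor on $\V$. We write $\mathcal G\V$ for the category of $\V$-enriched graphs. Its finite limits are computed on objects and on homs. The graph $(Z_1,\dots,Z_m)$ has object set $[m]$, hom $Z_i$ from $i-1$ to $i$, and all other homs initial.

For a distributive $H$-graded multitensor $E$, define an endofunctor $\Gamma E$ of $\mathcal G\V$ by $(\Gamma EX)_0=H\times X_0$ and
\begin{equation}\label{eq:gamma}
\Gamma EX\big((a,x),(b,y)\big)=\coprod_{x=x_0,\dots,x_k=y}E^{a,b}_k\big(X(x_{i-1},x_i)\big)_i .
\end{equation}
By distributivity, each hom of $(\Gamma E)^rX$ is a coproduct of $r$-layer expressions in $E$, each evaluated on the homs along a path in $X$.

Call a transformation between such iterates \emph{pathwise} if two conditions hold. On objects it is the product of $1_{X_0}$ with a fixed function on labels. On homs it is induced by natural maps between expressions of the same arity, which do not depend on the path. These natural maps can be read off from the path $0,\dots,m$ in the graph $(Z_1,\dots,Z_m)$. Pathwise transformations are closed under composition and whiskering, so equations between them are equivalent to equations between the corresponding natural maps.

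In particular, $u$, $\sigma$ and the monoid structure of $H$ give pathwise transformations $1\to\Gamma E$ and $(\Gamma E)^2\to\Gamma E$. The monad axioms for these are exactly the axioms of a monoid together with those of Definition~\ref{def:graded}. For trivial $H$ this is the monad $\Gamma E$ of \cite{Web}.

\begin{definition}
A \emph{$\Gamma P$-operad} is a monad with a cartesian monad morphism to $\Gamma P$. A \emph{graded $P$-multitensor} is a graded multitensor $(H,E)$ with a morphism to $P$ whose components $E^{a,b}_k\to P_k$ are cartesian. Morphisms are taken over $\Gamma P$ and over $P$ respectively.
\end{definition}

Since coproducts are stable, a graded $P$-multitensor is distributive.

\begin{theorem}\label{thm:graded}
The construction $\Gamma$ is an equivalence from the category of graded $P$-multitensors to the category of all $\Gamma P$-operads. Moreover $\Alg{\Gamma E}\cong\Enr E$ over $\mathcal G\V$.
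\end{theorem}

\begin{proof}
Suppose the maps $E^{a,b}_k\to P_k$ are cartesian. The naturality square of $\Gamma E\to\Gamma P$ at $X\to1$ is a pullback on objects by inspection, and on homs by extensivity. So $\Gamma E\to\Gamma P$ is cartesian.

Conversely let $A\to\Gamma P$ be a cartesian transformation. Put $H=(A1)_0$ and
\[
E^{a,b}_k(Z_1,\dots,Z_k)=A1(a,b)\times_{\Gamma P1(*,*)}P_k(Z_1,\dots,Z_k).
\]
The projections to $P_k$ are cartesian. Computing $AX=A1\times_{\Gamma P1}\Gamma PX$ by stability of coproducts gives exactly \eqref{eq:gamma}. Thus $A\cong\Gamma E$ as endofunctors over $\Gamma P$.

Now let $E$ and $E'$ be two such families. Let $\theta:(\Gamma E)^r\to\Gamma E'$ be a natural transformation lying over the $r$-fold multiplication of $\Gamma P$. We claim that $\theta$ is pathwise. On objects it is a natural map $H^r\times X_0\to H'\times X_0$ over $X_0$, and so has the required form. A summand of a hom of $(\Gamma E)^rX$ with underlying path $x$ is sent to the summand of $\Gamma PX$ indexed by $x$. By extensivity $\theta$ therefore sends it to the summand of $\Gamma E'X$ indexed by $x$. Naturality along
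\[
\big(X(x_0,x_1),\dots,X(x_{m-1},x_m)\big)\longrightarrow X
\]
shows that this restriction is a component of a natural map independent of $x$. This proves the claim.

The cases $r=0,2$ show that operad structures on $\Gamma E$ correspond bijectively to structures of graded $P$-multitensor on $(H,E)$. The case $r=1$ gives the bijection on morphisms.

Finally, a map $\Gamma EX\to X$ is a function $H\times X_0\to X_0$ together with maps $\kappa$ as in Definition~\ref{def:cat}. On objects the algebra axioms say that $X_0$ is an $H$-set. On the summands of the homs they are the axioms of an $E$-category. The same restriction to summands identifies algebra maps with $E$-functors.
\end{proof}

From now on $\V$ is the category of $(n-1)$-globular sets and $P=\T^\times_{n-1}$. Then $\Gamma P=\T_n$ \cite{BW,Web}, and $\Gamma P$-operads are $n$-operads. We use Theorem~\ref{thm:graded} to identify an $n$-operad $A$ over $H$ with its graded multitensor $E$.

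For an $H$-set $U$, let $KU$ be the $n$-globular set with $0$-cells $U$ and all homs terminal. It has a unique $A$-algebra structure extending the action, and $K$ is right adjoint to the functor $(-)_0$ from $A$-algebras to $H$-sets.

\begin{example}\label{ex:refl}
Let $E^{1,1}_1$ be the identity functor, let each $E^{a,a}_0$ be the globular set with a single cell, and let all other $E^{a,b}_k$ be empty. Every substitution with non-empty domain is taken to be an identity. This defines an $n$-operad $R_H$ over $H$. Its algebras are $n$-globular sets with an action of $H$ on the $0$-cells and a chosen $1$-cell $1_v:v\to v$ for each $0$-cell $v$. They form a presheaf category.
\end{example}

\section{Lax double categories from operads}\label{sec:double}

The grading can be traded for a base of enrichment with several objects. Fix an $n$-operad $A$ over $H$.

A \emph{lax double category} $\D$ has a category $\D_0$ of objects and a category $\D_1$ of horizontal arrows $X:S\nrightarrow S'$, with source and target functors $\D_1\to\D_0$. Each string $X=(X_1,\dots,X_k)$ with $X_i:S_{i-1}\nrightarrow S_i$ and $k\geq0$ has a functorial composite $\otimes X:S_0\nrightarrow S_k$. There are natural maps $u$ and $\sigma$, lying over identities in $\D_0$, which satisfy the axioms of a multitensor. We call $\D$ \emph{normal} if $u$ is invertible.

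A \emph{$\D$-category} has a set of objects $x$, each with an extent $S_x\in\D_0$, and homs $X(x,y):S_x\nrightarrow S_y$. Its compositions lie over identities and satisfy the ungraded axioms of Definition~\ref{def:cat}. A \emph{$\D$-functor} $f$ includes maps $S_x\to S_{fx}$ in $\D_0$, over which its hom maps lie. If $\D_0$ is terminal we recover lax monoidal categories and their enriched categories.

We take $\D_0$ to be the category of connected $H$-sets. A horizontal arrow $S\nrightarrow S'$ is an $S\times S'$-indexed matrix of $(n-1)$-globular sets. A morphism $X\to X'$ in $\D_1$ consists of $H$-maps $f,g$ and maps $X(v,w)\to X'(fv,gw)$. Every $H$-set is uniquely a sum of connected ones. Hence a family of extents and matrices $X(x,y)$ amounts to an $n$-globular set $|X|$ with an action of $H$ on its $0$-cells.

For an algebra $Y$ and $H$-maps $f:S\to Y_0$ and $g:S'\to Y_0$, the \emph{block} $Y[f,g]$ is the matrix with entries $Y(fv,gw)$. A \emph{cone} $\xi$ from a string $X$ to $Y$ consists of $H$-maps $f_i:S_i\to Y_0$ and matrix maps $\xi_i:X_i\to Y[f_{i-1},f_i]$. The monad $A$ is finitary, so $\Alg A$ is cocomplete. There is therefore a universal cone from $X$ to an algebra $FX$, obtained by generators and relations. We write $FX[i,j]$ for its blocks.

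\begin{lemma}\label{lem:convex}
The $H$-set of $0$-cells of $FX$ is $S_0+\dots+S_k$. The entries of $FX[i,j]$ are empty for $i>j$. For $i\leq j$, the canonical map $F(X_{i+1},\dots,X_j)\to FX$ is invertible on homs.
\end{lemma}

\begin{proof}
A cone from $X$ to $KU$ is just a family of $H$-maps $S_i\to U$. This gives the first statement.

Consider the globular set with these $0$-cells whose block $[l,l']$ has terminal entries for $l\leq l'$ and empty entries otherwise. It is an algebra: since $E$ is distributive, only paths whose indices weakly increase give non-empty domains for the operations. This algebra receives a cone from $X$, hence a map from $FX$. The second statement follows.

Let $W$ be an algebra with $0$-cells $S_i+\dots+S_j$ whose blocks $[l,l']$ are empty for $l>l'$. In the algebra just described, replace the blocks with $i\leq l,l'\leq j$ by those of $W$. The result $W^+$ is again an algebra, because a weakly increasing path with both ends in this range stays in it.

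Now take $W=F(X_{i+1},\dots,X_j)$. Let $W'$ be the full subalgebra of $FX$ on $S_i+\dots+S_j$, and let $\gamma:W\to W'$ be the canonical map. The evident cone induces $r:FX\to W^+$. Its restriction $r':W'\to W$ satisfies $r'\gamma=1$, by the universal property of $W$. The map $\gamma^+r:FX\to {W'}^+$ agrees on the universal cone with the algebra map which is the identity on $W'$. So these maps are equal, and $\gamma r'=1$.
\end{proof}

\begin{theorem}\label{thm:double}
Let $A$ be any $n$-operad.
\begin{enumerate}
\item The formula $\otimes X=FX[0,k]$ makes the matrices into a lax double category $\D$, and $X\mapsto|X|$ underlies an equivalence $\Enr\D\simeq\Alg A$.
\item There is a normal lax double category $\D'$ with $\Enr{\D'}\simeq\Alg A$. It has the same objects as $\D$, and $\D'_1$ is the category of algebras of the unary part $\otimes_1$ of $\D$, regarded as a monad on $\D_1$.
\end{enumerate}
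\end{theorem}

\begin{proof}
(1) A cone $\xi$ from $X$ to $Y$ induces an algebra map $FX\to Y$. Write
\[
\langle\xi\rangle:\otimes X\longrightarrow Y[f_0,f_k]
\]
for its $[0,k]$ block. This is natural in $X$ and $Y$, and it is the identity for the universal cone.

Let $u$ be the universal cone for $k=1$. Given a subdivision of a string $X$ into substrings $X^i$, the maps $\otimes X^i\to FX[m_{i-1},m_i]$ form a cone $\gamma$. Put $\sigma=\langle\gamma\rangle$. By naturality every cone $\xi$ satisfies
\begin{equation}\label{eq:cone}
\langle\xi\rangle\circ u=\xi\quad\text{(for strings of length $1$)},\qquad
\langle\xi\rangle\circ\sigma=\big\langle(\langle\xi^i\rangle)_i\big\rangle ,
\end{equation}
where $\xi^i$ is the restriction of $\xi$ to $X^i$. Applying \eqref{eq:cone} to the universal cone gives the unit axioms for $\D$. Applying it twice gives associativity, since both sides become the same threefold bracket. Applying \eqref{eq:cone} to identity cones shows that each algebra is a $\D$-category, whose objects are the connected components of its $0$-cells. Algebra maps give $\D$-functors.

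For $v_i\in S_i$, the operations of $FX$ give natural maps
\[
\theta:E^{a,b}_k\big(X_i(v_{i-1},v_i)\big)_i\longrightarrow(\otimes X)(av_0,bv_k).
\]
In any algebra, $\kappa^{a,b}$ is $\theta$ followed by the composition of the associated $\D$-category. Conversely, given a $\D$-category $X$, use this same formula to define operations on $|X|$.

For a path $x$ of objects of $X$, put $F_x=F(X(x_0,x_1),\dots,X(x_{k-1},x_k))$. By Lemma~\ref{lem:convex}, the compositions of $X$ along the subpaths $x_i,\dots,x_j$ define, block by block, a map of globular sets $\varphi:F_x\to|X|$ which is equivariant on $0$-cells. The same lemma identifies each operation of $F_x$ along a weakly increasing path with $\theta$ followed by a substitution $\sigma$ of $\D$. The remaining operations have empty domain. So the associative law of $X$ and the naturality of $\theta$ show that $\varphi$ commutes with all operations. By the unit law of $X$, the restriction of $\varphi$ along the universal cone is the identity cone.

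Each instance of the algebra axioms for $|X|$ involves the homs along a single path. It is therefore the image under some $\varphi$ of an instance of the axioms for $F_x$. Thus $|X|$ is an algebra. Then $\varphi$ is the algebra map induced by the identity cone, so the $\D$-category associated to $|X|$ is $X$ again. By the naturality of $\theta$, every $\D$-functor is an algebra map. This proves (1).

(2) Every block of an algebra is a $\otimes_1$-algebra by \eqref{eq:cone}, and every block of an algebra map is a $\otimes_1$-algebra map. For a string $X$ of $\otimes_1$-algebras, consider only those cones whose $\xi_i$ are $\otimes_1$-algebra maps. A universal one exists. Its vertex $F'X$ is the joint coequaliser of the pairs $F(\otimes_1X_i)\rightrightarrows FX$ which express this condition.

The proofs of Lemma~\ref{lem:convex} and of (1) now apply with $F'$ in place of $F$, and define $\D'$. There is one extra point: the given $\otimes_1$-algebra structures on the homs of a $\D'$-category $X$ must agree with those coming from the algebra $|X|$. They do, because for a path of length $1$ the identity cone is the composite of the universal cone and a block of $\varphi$.

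It remains to check normality. For a single $\otimes_1$-algebra $X$, the pair $F(\otimes_1X)\rightrightarrows FX$ is the identity on $0$-cells, and by Lemma~\ref{lem:convex} it is the identity on all blocks except $[0,1]$. On that block it is the standard pair $\otimes_1\otimes_1X\rightrightarrows\otimes_1X$, which has the split coequaliser $X$. So the pair has a split coequaliser in globular sets. The monadic forgetful functor creates it, and $F'X[0,1]\cong X$.
\end{proof}

For trivial $H$, the category $\D_0$ is equivalent to the terminal category. Then $\D$ is the multitensor of \cite{BW}, and $\D'$ is its lifting from \cite{BCW}.

\section{Obstructions to lax monoidal enrichment}\label{sec:obstr}

We now ask when a base with one object can be found, perhaps in a quite different way.

\begin{definition}
An $n$-operad $A$ is \emph{enrichable} if there are a lax monoidal category $(\W,Q)$ and an equivalence of categories $\Alg A\simeq\Enr Q$.
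\end{definition}

Nothing is assumed about limits or colimits in $\W$, so we can use only the following elementary features of $\Enr Q$. We write $\ob X$ for the set of objects of a $Q$-category, to distinguish it from the $0$-cells of an algebra. A \emph{$Q$-monoid} is a one-object $Q$-category, and is denoted by the same letter as its hom.

The empty $Q$-category is initial. The functor $\ob$ is represented by the $Q$-monoid $I$ with hom $Q_0$ and compositions $\sigma$, and so $I$ has only one endomorphism. For $f:S\to\ob X$, let $f^*X$ have objects $S$ and homs $X(fp,fq)$. The map $f^*X\to X$ is cartesian for $\ob$. Hence a $Q$-functor is cartesian exactly when it is \emph{fully faithful}, that is, invertible on homs. When $X$ is a $Q$-monoid we write $X[S]$ for $f^*X$. We put $2=\{0,1\}$.

A family of $Q$-functors into $X$ is jointly epic if every hom of $X$ is the target of an invertible hom map of some member. An example is the family of all maps $f^*X\to X$ with $f:2\to\ob X$.

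\subsection{Building a new enriched category}

Let $\mathcal R$ be the category of finite non-empty sets with a reflexive symmetric relation, and relation-preserving maps. Call a map \emph{strict} if it also reflects the relation. Write $\Delta$ for the equality relation and $\nabla$ for the total relation.

\begin{lemma}\label{lem:twist}
Let $Y:\mathcal R\to\Enr Q$ be a functor with $\ob Y(S,R)=S$, naturally in $(S,R)$, which sends strict maps to fully faithful ones. Suppose given a $Q$-monoid $N$ and identity-on-objects $Q$-functors $N[S]\to Y(S,\Delta)$, natural in $S$. Let $C$ be the value of $Y$ at a one-element set. Then there are a $Q$-monoid $Z$, a $Q$-category $X$ with object set $2$, and $Q$-functors
\[
\iota:Z\to C,\qquad\pi:X\to C,\qquad\rho:Z[2]\to Y(2,\Delta)
\]
with the following properties.
\begin{enumerate}
\item The hom map $\pi_{0,1}$ is invertible. The other three homs of $X$ are $Z$, and on them $\pi$ is $\iota$. Both one-object full subcategories of $X$ are $Z$.
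\item The $Q$-functor $\rho$ is the identity on objects and commutes with the maps to $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $Y(2,\nabla)$ with $C[2]$, and put $Z=Y(2,\Delta)(0,1)$. The identity of $2$ induces $\iota:Z\to C$ in $\W$. A pair $p,q\in S$ defines a strict map to $(S,R)$, from $(2,\nabla)$ if $pRq$ and from $(2,\Delta)$ otherwise. This identifies $Y(S,R)(p,q)$ with $C$ or $Z$ respectively. By functoriality, a map in $\mathcal R$ then acts on a hom by $\iota$ if it sends an unrelated pair to a related one, and by the identity otherwise.

Similarly $N[S]\to Y(S,\Delta)$ acts by a fixed map $\beta:N\to Z$ off the diagonal and by $\iota\beta$ on it. Let $\nu:Q_0\to Z$ be the nullary composition of $N$ followed by $\beta$. Then $\iota\nu$ is the nullary composition of $C$, and so of $Y(S,R)$ at each object.

Put $X(0,1)=C$ and let the other three homs of $X$ be $Z$. For a path $x$ in $2$ of length $m$, let $R_x$ be the reflexive symmetric relation on $[m]$ in which $i<j$ are related exactly when $(x_i,x_j)=(0,1)$. Then
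\[
Y([m],R_x)(i,j)=X(x_i,x_j)\qquad\text{for }i<j.
\]
For $m\geq1$, let $\kappa_x$ be the composition of $Y([m],R_x)$ along $0,\dots,m$. For $m=0$, let $\kappa_x=\nu$. The unit law is inherited from $Y$.

To check associativity, view a subdivision of $m$ as a monotone endpoint-preserving map $f:[k]\to[m]$. Write $x^i$ for the part of $x$ from $f(i-1)$ to $f(i)$. Suppose first that $m\geq1$, and let $\kappa'$ denote composition in $Y([m],R_x)$. The function $f$ is a map $([k],R_{xf})\to([m],R_x)$ in $\mathcal R$. It acts on the hom $(0,k)$ by the identity. It acts on the hom $(i-1,i)$ by a map $\epsilon_i$, which is the identity if $f(i-1)<f(i)$ and is $\iota$ otherwise. Hence
\[
\kappa_{xf}=\kappa'_{f(0),\dots,f(k)}\circ Q_k(\epsilon_1,\dots,\epsilon_k).
\]
Moreover $\epsilon_i\kappa_{x^i}=\kappa'_{f(i-1),f(i-1)+1,\dots,f(i)}$. If $x^i$ has positive length this holds because the inclusion of the interval is strict. If it has length $0$ it is the statement about $\iota\nu$ above. So associativity for $X$ follows from associativity for $Y([m],R_x)$.

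If $m=0$ and $k\geq1$, the $Q$-functor from $N[S]$ to $Y(S,\Delta)$ with $S=[k]$ gives $\kappa_{xf}\circ Q_k(\beta,\dots,\beta)=\beta\kappa^N_k$. Associativity then follows from that of $N$. The case $m=k=0$ is trivial.

Thus $X$ is a $Q$-category. Constant paths have $R_x=\Delta$, so the full subcategories on $0$ and on $1$ are the same $Q$-monoid $Z$. Define $\pi$ to be the identity on $X(0,1)$ and $\iota$ on the other homs. The $Q$-functors $Y([m],R_x)\to C$ show that $\pi$ preserves compositions of positive arity. Define $\rho$ to be the identity off the diagonal and $\iota$ on it. For each path $p:[m]\to2$ with $m\geq1$, the $Q$-functor $Y([m],\Delta)\to Y(2,\Delta)$ induced by $p$ shows that $\rho$ preserves composition along $p$. Both maps preserve nullary compositions, by the statement about $\iota\nu$. The listed properties hold by construction.
\end{proof}

The map $\pi$ has two lifts $X\to C[2]$ which are bijective on objects. By (1),
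\begin{equation}\label{eq:cover}
\text{these two lifts and the two inclusions $C\to C[2]$ are jointly epic.}
\end{equation}

\subsection{The monoid of an enrichable operad}

Suppose that $A$ is an enrichable $n$-operad over $H$. We treat an equivalence $\Alg A\simeq\Enr Q$ as an identification. Let $D$ be the free algebra on one $0$-cell, so that maps $D\to X$ are $0$-cells of $X$ and $D_0=H$. Since $(-)_0$ has the right adjoint $K$, jointly epic families of algebra maps are jointly surjective on $0$-cells.

\begin{lemma}\label{lem:objects}
There is an idempotent $e\in H$ with $eHe=\{e\}$ such that $\ob X\cong eX_0$, naturally in $X$. The set $eH$ has at most two elements.
\end{lemma}

\begin{proof}
The initial algebra is the empty globular set. Since $D$ is not initial it has an object, and since $I$ is not initial it has a $0$-cell. So there are maps $I\to D\to I$, and their composite must be the identity. The resulting idempotent on $D$ is given by an idempotent $e\in H$. The retract $I$ then represents $X\mapsto eX_0$, and its endomorphisms form the set $eHe$. So $eHe=\{e\}$.

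In particular $\ob D=eH$. The maps $f^*D\to D$ with $f:2\to\ob D$ are jointly surjective on $0$-cells. Hence the identity of $D$ factors through a $Q$-category with two objects.
\end{proof}

A $0$-cell $v:D\to X$ acts on objects by $p\mapsto pv$ for $p\in eH$. For a $Q$-monoid $X$, the $0$-cells of $X[S]$ are therefore the pairs $(v,g)$ with $v\in X_0$ and $g:eH\to S$. The action is
\begin{equation}\label{eq:action}
h(v,g)=\big(hv,\ p\mapsto g(ph)\big).
\end{equation}

\begin{definition}\label{def:directed}
A monoid $H$ is \emph{directed} if it has elements $s,t$, possibly equal, such that
\[
sHs=\{s\},\qquad st=t,\qquad ts=s,
\]
and every $h\in H$ either satisfies $(sh,th)=(s,t)$ or lies in $Hs\cup Ht$.
\end{definition}

The case $s=t$ says precisely that $s$ is a left zero: $sh=s$ for all $h$. The smallest example with $s\neq t$ is $\{1,s,t\}$, whose actions are reflexive graphs.

\begin{proposition}\label{prop:necessary}
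The monoid of an enrichable $n$-operad is directed.
\end{proposition}

\begin{proof}
If $eH=\{e\}$ then $e$ is a left zero. Otherwise $eH=\{s,t\}$ with $s=e\neq t$. Then $sHs=\{s\}$, $st=t$ and $ts=s$. It remains to show that $sh=th$ implies $h\in Hs\cup Ht$, and that no $h$ has $(sh,th)=(t,s)$.

Let $U$ be an $H$-set with a fixed point $*$ and $eU=\{*\}$. With the action \eqref{eq:action}, put
\[
Y(S,R)=K\big\{(v,g)\in U\times S^{\{s,t\}}\ :\ v=*\ \text{ or }\ g(s)\,R\,g(t)\big\}.
\]
The set in braces is closed under the action because $R$ is reflexive and symmetric. The objects of $Y(S,R)$ are the pairs $(*,g)$ with $g$ constant, so they form the set $S$.

Let $(S',R')\to(S,R)$ be strict. Suppose given an algebra map $W\to Y(S,R)$, and a lift $\gamma:eW_0\to S'$ of its object function. If the map sends a $0$-cell $w$ to $(v,g)$, then its unique lift sends $w$ to $(v,\,p\mapsto\gamma(pw))$. So strict maps induce cartesian maps. Taking $U=\{*\}$ gives $N[S]$ for $N$ the terminal algebra, and this includes naturally into $Y(S,\Delta)$. Thus Lemma~\ref{lem:twist} applies, with $C=KU$.

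Let $g_0:\{s,t\}\to2$ be a bijection. For a $0$-cell $w$ of $Z$, the map $\rho$ sends $(w,g_0)$ to $(\iota w,g_0)$. This lies in $Y(2,\Delta)$ only if $\iota w=*$. Hence $\delta\iota=\iota$, where $\delta$ is the endomorphism of $KU$ that sends every $0$-cell to $*$. We draw three conclusions about the $0$-cells of $X$.
\begin{enumerate}
\item[(a)] Every $v\in U$ is $\pi w$ for some $w$ with $sw\neq tw$. Indeed, by \eqref{eq:cover} the $0$-cell $(v,g_0)$ of $C[2]$ comes from $X$, since it does not come from either copy of $C$.
\item[(b)] If $sw=tw$ then $\pi w=*$, because $w:D\to X$ factors through a copy of $Z$.
\item[(c)] If $\pi w=\pi w'=v$, with $(sw,tw)=(0,1)$ and $(sw',tw')=(1,0)$, then $v=*$. Indeed, using $w$ or $w'$ as needed, each of the four hom maps of $v:D\to C$ factors through $\iota$. So $\delta v=v$.
\end{enumerate}

First let $U$ be $H$ with $Hs\cup Ht$ collapsed to a point. Use (a) to lift the class of $1$ to some $w$. If $sh=th$, then (b) applied to $hw$ shows that $h\in Hs\cup Ht$.

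Next let $U=\{*,v\}$, with $hv=v$ if $sh\neq th$ and $hv=*$ otherwise. This is an action, because a composite of self-maps of $\{s,t\}$ is bijective exactly when both factors are. Use (a) to lift $v$ to some $w$. If $(sh,th)=(t,s)$, then $w$ and $hw$ contradict (c).
\end{proof}

\begin{proposition}\label{prop:refl}
If $H$ is non-trivial, the operad $R_H$ of Example~\ref{ex:refl} is not enrichable.
\end{proposition}

\begin{proof}
Suppose that it is. Its algebras form a presheaf category, so jointly epic families are jointly surjective on $1$-cells as well. The free algebra $D'$ on a $1$-cell has $0$-cells $H+H$, and so has $2|eH|$ objects. As in Lemma~\ref{lem:objects}, its identity factors through a $Q$-category with two objects. Hence $e$ is a left zero, and $D'$ has two objects, one under each end of the generating $1$-cell.

Let $U$ be $H$ with $He$ collapsed to a point $*$, and let $v_0$ be the class of $1$. Then $v_0\neq*$. For $1\in He$ would give $e=1$, and a monoid whose identity is a left zero is trivial.

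Let $Y(S,R)$ have $0$-cells $U\times S$, with $H$ acting on $U$. Let the hom from $(v,p)$ to $(w,q)$ be terminal if $pRq$ or $v=w=*$, and empty otherwise. This is an $R_H$-algebra with object set $S$. Strict maps induce cartesian maps: in the notation of the previous proof, the lift sends a $0$-cell $w$ with image $(v,p)$ to $(v,\gamma(ew))$. Again $U=\{*\}$ gives $N[S]$ for $N$ terminal. So Lemma~\ref{lem:twist} applies, with $C=KU$.

For a $0$-cell $w$ of $Z$, the $1$-cell $1_w:D'\to Z$ lifts to a $1$-cell of $Z[2]$ from $(w,0)$ to $(w,1)$. Its image under $\rho$ goes from $(\iota w,0)$ to $(\iota w,1)$, so $\iota w=*$. Since $D$ has one object, every $0$-cell of $X$ lies in a copy of $Z$. Hence $\pi$ sends every $0$-cell to $*$. But by \eqref{eq:cover} the $1$-cell of $C[2]$ from $(v_0,0)$ to $(v_0,1)$ comes from $X$. This contradicts $v_0\neq*$.
\end{proof}

\section{Operads over directed monoids}\label{sec:directed}

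We now construct an enrichable $n$-operad over every directed monoid $H$. Order the set $\{s,t\}$ by $s\leq t$. From Definition~\ref{def:directed}, $(sh,th)=(s,s)$ for $h\in Hs$ and $(sh,th)=(t,t)$ for $h\in Ht$. So $H$ acts on the right of $\{s,t\}$ by monotone maps.

Put $E^{a,b}_k=P_k$ for $k\geq1$. Let $E^{a,b}_0$ be $P_0=1$ if $ta\leq sb$, and empty otherwise. These subfunctors are closed under the substitution of $P$. Only nullary results need checking. For $k=0$, the inequality $ta\leq sb$ implies $tac\leq sbc$. For $k\geq1$, if $tc_{i-1}\leq sc_i$ for all $i$, then
\[
tac_0\leq tc_0\leq sc_1\leq tc_1\leq\dots\leq sc_k\leq sbc_k .
\]
So $E$ is a graded $P$-multitensor. Let $A_H$ be the corresponding $n$-operad.

Let $\mathcal D$ be the category of triples $(U,X,\ell)$ of the following kind. Here $U$ is an $H$-set and $X$ is a strict $n$-category with object set $sU$. For each $v\in U$ there is a $1$-cell $\ell_v:sv\to tv$. We require that $\ell_{hv}=\ell_v$ if $sh\neq th$, and that $\ell_{hv}$ is an identity if $sh=th$. Morphisms are $H$-maps together with compatible strict functors preserving $\ell$.

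\begin{lemma}\label{lem:D}
$\Alg{A_H}\simeq\mathcal D$.
\end{lemma}

\begin{proof}
In an $A_H$-algebra $Y$, the operation $\kappa^{1,1}_{v,w}$ makes each hom a strict $(n-1)$-category. The associative law shows that the other operations are strict functors which factor through these actions. So, as in \cite[Proposition 2.8]{BW}, an algebra is an $H$-set $U$ with strict $(n-1)$-categories $Y(v,w)$ and strict functors
\[
\kappa^{a,b}:\prod_{i=1}^kY(v_{i-1},v_i)\longrightarrow Y(av_0,bv_k)
\]
satisfying Definition~\ref{def:cat}, the nullary ones $\kappa^{a,b}_v$ being present when $ta\leq sb$. In particular $\kappa^{a,b}_{cv}=\kappa^{ac,bc}_v$. We write composites of $1$-cells in diagrammatic order.

Let $(U,X,\ell)\in\mathcal D$. For $p\leq q$ in $\{s,t\}$, let $\ell^{p,q}_v:pv\to qv$ be the identity if $p=q$ and $\ell_v$ otherwise. Then $\ell^{p,q}_{hv}=\ell^{ph,qh}_v$ and $\ell^{p,q}_v\ell^{q,r}_v=\ell^{p,r}_v$. Put $Y(v,w)=X(tv,sw)$ and $\kappa^{a,b}_v=\ell^{ta,sb}_v$, and for $k\geq1$ put
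\[
\kappa^{a,b}(f_1,\dots,f_k)=\ell^{ta,t}_{v_0}\,f_1\,\ell^{s,t}_{v_1}\,f_2\cdots f_k\,\ell^{s,sb}_{v_k}.
\]
The unit law is immediate. In the associative law, the factors $\ell$ inserted at each $v_j$ telescope by the two identities just noted. So $Y$ is an algebra.

Conversely let $Y$ be an algebra. For $f\in Y(v,w)$, associativity gives
\begin{equation}\label{eq:split}
\kappa^{1,1}(\kappa^{1,s}f,\ \kappa^{s,1}_w)=f ,
\end{equation}
so $\kappa^{1,s}:Y(v,w)\to Y(v,sw)$ is injective. If $w\in sU$, this map is also idempotent, hence the identity, and $\kappa^{s,1}_w=\kappa^{s,s}_w$. In that case \eqref{eq:split} says that $\kappa^{s,s}_w$ is a right identity for $\kappa^{1,1}$. For arbitrary $w$ and $g\in Y(v,sw)$ we then have
\[
\kappa^{1,s}\kappa^{1,1}(g,\kappa^{s,1}_w)=\kappa^{1,1}(g,\kappa^{1,s}\kappa^{s,1}_w)=\kappa^{1,1}(g,\kappa^{s,s}_{sw})=g .
\]
So $\kappa^{1,s}$ is invertible. Symmetrically, using $\kappa^{1,t}_v$, the map $\kappa^{t,1}$ is invertible and $\kappa^{s,s}_v$ is a left identity for $v\in sU$.

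Thus $\kappa^{1,1}$ makes the homs between elements of $sU$ into a strict $n$-category $X$. Putting $\ell_v=\kappa^{s,t}_v$ gives an object of $\mathcal D$, in which $\ell^{p,q}_v=\kappa^{p,q}_v$. If $Y$ came from a triple, we recover that triple. In general the isomorphisms $\kappa^{t,s}=\kappa^{t,1}\kappa^{1,s}:Y(v,w)\to X(tv,sw)$ identify $Y$ naturally with the algebra built from $(U,X,\ell)$. This is because $\kappa^{t,s}\kappa^{a,b}_v=\kappa^{ta,sb}_v$, and because both sides of
\[
\kappa^{t,s}\kappa^{a,b}(f_1,\dots,f_k)=\kappa^{1,1}\big(\kappa^{ta,t}_{v_0},\,\kappa^{t,s}f_1,\,\kappa^{s,t}_{v_1},\dots,\kappa^{t,s}f_k,\,\kappa^{s,sb}_{v_k}\big)
\]
equal $\kappa^{ta,sb}(f_1,\dots,f_k)$ by associativity.
\end{proof}

\begin{proposition}\label{prop:sufficient}
The operad $A_H$ is enrichable.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:D} it suffices to present $\mathcal D$ as some $\Enr Q$.

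Suppose that $s=t$, so that every $\ell_v$ is an identity. Let $\mathcal C$ be the category of $H$-sets $M$ for which $sM$ is a singleton. It has the initial object $Hs$. An $H$-set $U$ is the sum of the fibres of $U\to sU$, and these lie in $\mathcal C$. Let $\W$ be the product of $\mathcal C$ with the category of strict $(n-1)$-categories, and put
\[
Q_0=(Hs,1),\qquad Q_k\big((M_i,Z_i)_i\big)=\Big(M_1,\ \prod_iZ_i\Big)\quad(k\geq1).
\]
On the first factor, a substitution is the identity when the first inner arity is positive, and otherwise is the unique map out of $Hs$. The axioms hold because in each of them either the domain is initial or both sides are identities.

A $Q$-category is a strict $n$-category together with objects $M_{xy}$ of $\mathcal C$ and maps $\kappa_{x_0,\dots,x_k}:M_{x_0x_1}\to M_{x_0x_k}$ for $k\geq1$. The axioms for these maps reduce to
\[
\kappa_{x,y}=\kappa_{x,y,y}=1,\qquad\kappa_{x_0,\dots,x_k}=\kappa_{x_0,x_1,x_k},\qquad\kappa_{x,z,w}\kappa_{x,y,z}=\kappa_{x,y,w}.
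\]
So they identify each $M_{xy}$ with $M_{xx}$, compatibly with $Q$-functors. Taking $U=\coprod_xM_{xx}$ gives $\Enr Q\simeq\mathcal D$.

Suppose that $s\neq t$. Then $H$ is the disjoint union of $Hs$, $Ht$ and the submonoid $G=\{h:(sh,th)=(s,t)\}$. An $H$-set $U$ gives a set $sU$, the $G$-sets $M(x,y)=\{v:sv=x,\ tv=y\}$ for $x,y\in sU$, and $G$-maps $\nu_x:Hs\to M(x,x)$ defined by $\nu_x(h)=hx$. For $v\in M(x,y)$ we have $hv=\nu_x(h)$ if $h\in Hs$, and $hv=\nu_y(hs)$ if $h\in Ht$. Conversely these formulae define an action for any such data. To see this, use that for $h'\in Hs\cup Ht$ the product $h'h$ is $h'$, $h's$ or $h't$ according as $h$ lies in $G$, $Hs$ or $Ht$.

Let $\W$ be the category of triples $(Z,M,\lambda)$, where $Z$ is a strict $(n-1)$-category, $M$ is a $G$-set, and $\lambda:M\to Z_0$ is $G$-invariant. Put $Q_0=(1,Hs,!)$, let $Q_1$ be the identity, and put $Q_k=(\prod_iZ_i,\emptyset,!)$ for $k\geq2$. The substitutions are the canonical isomorphisms on the first component. On the second they are identities or have empty domain. A $Q$-category is then a strict $n$-category with $G$-sets $M(x,y)$, invariant maps $\lambda$ from $M(x,y)$ to the $1$-cells $x\to y$, and $G$-maps $\nu_x$ such that $\lambda\nu_x$ is constant at the identity of $x$. With $\ell=\lambda$, this is precisely an object of $\mathcal D$, and the morphisms correspond.
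\end{proof}

Combining the last two sections with the normalised case gives the classification.

\begin{theorem}\label{thm:main}
Let $H$ be a monoid and $1\leq n\leq\omega$.
\begin{enumerate}
\item Every $n$-operad over $H$ is enrichable if and only if $H$ is trivial.
\item Some $n$-operad over $H$ is enrichable if and only if $H$ is directed.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Theorem~\ref{thm:graded} for trivial $H$, together with Proposition~\ref{prop:refl}. Part (2) is Propositions~\ref{prop:necessary} and~\ref{prop:sufficient}.
\end{proof}

\begin{corollary}\label{cor:cancel}
If the monoid of an $n$-operad has a non-trivial homomorphism to a cancellative monoid, then the operad is not enrichable. In particular an $n$-operad over a group or a free monoid is enrichable if and only if it is normalised.
\end{corollary}

\begin{proof}
Suppose that $sHs=\{s\}$ and that $\phi$ is a homomorphism to a cancellative monoid. From $ss=s$ we get $\phi(s)=1$. Then $shs=s$ gives $\phi(h)=1$ for all $h$.
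\end{proof}

\section{Weak units and the homs of weak $n$-categories}\label{sec:weak}

We return to the example which motivates non-normalised operads. If $A$ has graded multitensor $E$, then $hA=E^{1,1}_1$ is an $(n-1)$-operad acting on the homs of every $A$-algebra. This construction is functorial, and extends the one so denoted in \cite{BCW}. The monoid of $h^jA$ consists of the $j$-dimensional operations of $A$ whose arity is the $j$-globe and whose source and target are the identity operation.

An $n$-operad $A$ is \emph{contractible} if $A1\to\T_n1$ has the right lifting property for the boundary inclusions of all globes of dimension at most $n$ and, when $n$ is finite, does not identify distinct parallel $n$-cells. A \emph{contraction} is a choice of lifts in positive dimensions. Leinster's operad $L_n$ for weak $n$-categories is the initial normalised contractible $n$-operad with a contraction \cite[Chapter 9]{Lei}; see also \cite{BCW}. The homs of its algebras are weak $(n-1)$-categories \cite{CF}, but they carry more structure because the units are weak \cite{BCW}.

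\begin{theorem}\label{thm:weak}
Let $1\leq j<n\leq\omega$. The algebras of $h^jL_n$ are the categories enriched in a normal lax double category. They are not equivalent to the categories enriched in any lax monoidal category.
\end{theorem}

\begin{proof}
The first statement is Theorem~\ref{thm:double}. For the second, let $B_0$ be the $(n-j)$-operad over $(\N,+)$ with $E^{a,b}_k=P_k$ for all $a$, $b$ and $k$. The map $B_01\to\T_{n-j}1$ is surjective on $0$-cells and invertible on homs. Since $n-j\geq1$, the operad $B_0$ is contractible.

Inductively let $B_{i+1}$ be the normalised operad with multitensor $B_i^\times$, so that $hB_{i+1}=B_i$. The only hom of its arity map is
\[
\coprod_k(B_i1)^k\longrightarrow\coprod_k(\T_{n-j+i}1)^k ,
\]
so $B_{i+1}$ is contractible. Thus $B_j$ is a normalised contractible $n$-operad, and the monoid of $h^jB_j$ is $\N$.

Choose a contraction on $B_j$ in which the lift of the $j$-globe, with the identity operation as source and target, is the generator of $\N$. Initiality gives a map $L_n\to B_j$ preserving the chosen lifts. Applying $h^j$ gives a homomorphism from the monoid of $h^jL_n$ to $\N$ whose image contains the generator. Corollary~\ref{cor:cancel} now applies.
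\end{proof}

By the lifting theorem of \cite{BCW}, weak $n$-categories are the categories enriched in a lax monoidal structure on $\Alg{hL_n}$. Theorem~\ref{thm:weak} shows that for $n\geq2$ this base is not itself obtained by enrichment in any lax monoidal category. So the iteration carried out in \cite{BCW} for strict units stops after one step when the units are weak, whereas Theorems~\ref{thm:graded} and~\ref{thm:double} apply at every step.

\begin{thebibliography}{9}

\bibitem{Bat} M.~Batanin, \emph{Monoidal globular categories as a natural environment for the theory of weak $n$-categories}, Adv. Math. \textbf{136} (1998), 39--103.

\bibitem{BCW} M.~Batanin, D.-C.~Cisinski and M.~Weber, \emph{Multitensor lifting and strictly unital higher category theory}, Theory Appl. Categ. \textbf{28} (2013), 804--856.

\bibitem{BW} M.~Batanin and M.~Weber, \emph{Algebras of higher operads as enriched categories}, Appl. Categ. Structures \textbf{19} (2011), 93--135; arXiv:0803.3594.

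\bibitem{CF} T.~Cottrell and S.~Fujii, \emph{Hom weak $\omega$-categories of a weak $\omega$-category}, arXiv:2111.00439.

\bibitem{FL} S.~Fujii and S.~Lack, \emph{The familial nature of enrichment over virtual double categories}, arXiv:2507.05529.

\bibitem{LeiEnr} T.~Leinster, \emph{Generalized enrichment of categories}, J. Pure Appl. Algebra \textbf{168} (2002), 391--406.

\bibitem{Lei} T.~Leinster, \emph{Higher operads, higher categories}, London Math. Soc. Lecture Note Ser. 298, Cambridge University Press, 2004.

\bibitem{Web} M.~Weber, \emph{Multitensors as monads on categories of enriched graphs}, Theory Appl. Categ. \textbf{28} (2013); arXiv:1106.1977.

\end{thebibliography}

\end{document}
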